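\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ft}{\mathfrak t}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Homogenization at an arbitrary spectral threshold]{Homogenization of parabolic systems with strongly singular coefficients: the first initial boundary-value problem at an arbitrary spectral threshold}
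\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cO\subset\R^d$ be a bounded convex domain. Let $A_{D,\eps}$ be the Dirichlet realization in $\cO$ of a selfadjoint strongly elliptic second order system with measurable $\eps$-periodic coefficients, whose first and zero order terms have size $\eps^{-1}$ and $\eps^{-2}$. We homogenize the parabolic problem for $A_{D,\eps}$ with no assumption on the bottom of the Bloch spectrum: the minima may be multiple, degenerate, and non-isolated. The effective problem is a constant coefficient system for a potential. It may have any order, contain differential constraints, and be nonlocal. If the bottom is placed at zero and is not an eigenvalue, the $j$-th eigenvalue of $A_{D,\eps}$ is asymptotic to $\mu_j\eps^{\alpha-2}$, where $\mu_j>0$ and $\alpha\ge2$ is rational. Every such $\alpha$ occurs. We find a necessary and sufficient condition for the operator exponential to have a compact homogenized limit in the operator norm, and prove an operator error estimate whenever this condition holds.
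\end{abstract}

\maketitle

\section*{Introduction}

This paper belongs to the spectral theory of periodic homogenization. For background, see \cite{BLP,ZhKO,BSu}.

\subsection{Statement of the problem}
For a $\Z^d$-periodic function $\psi$, put $\psi^\eps(x)=\psi(x/\eps)$. Let $\cO\subset\R^d$ be a bounded convex domain. By $A_{D,\eps}$ we denote the selfadjoint operator in $L_2(\cO;\C^n)$ defined by
\begin{equation}\label{0.1}
A_\eps=b(D)^*g^\eps b(D)+\eps^{-1}\sum_{j=1}^d\bigl(a_j^\eps D_j+D_j(a_j^\eps)^*\bigr)+\eps^{-2}Q^\eps
\end{equation}
and the Dirichlet condition; see Subsection~\ref{s.op}. We ask how the solution of the problem
\begin{equation}\label{0.2}
\partial_tu_\eps=-A_\eps u_\eps\ \text{ in }\cO\times(0,\infty),\qquad u_\eps|_{\partial\cO}=0,\qquad u_\eps|_{t=0}=\varphi\in L_2(\cO;\C^n),
\end{equation}
behaves as $\eps\to0$. Let $\mathcal A$ be the operator \eqref{0.1} in $\R^d$ with $\eps=1$. Adding a constant to $Q$ multiplies $u_\eps$ by an explicit exponential, so we normalize $\inf\operatorname{spec}\mathcal A=0$. Let $E(k)\ge0$ be the first band function of $\mathcal A$, and let $Z$ be its zero set.

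If $Z$ consists of one simple non-degenerate minimum, then $u_\eps$ is close to a Bloch wave times a solution of a heat equation. For real scalar operators without magnetic field this hypothesis holds, by positivity of the ground state. For systems, and even for the scalar magnetic Schr\"odinger operator, it can fail. We make \emph{no assumption on $E$ or $Z$}.

\subsection{Main results}
First, to every $k_0\in Z$ and every integer $m\ge1$ we assign an effective operator $B$. It is given by two polynomial matrices, which are computed from finitely many Taylor coefficients of the cell problem at $k_0$. We prove that
\begin{equation}\label{0.3}
\bigl\|e^{-\tau\eps^{2-2m}A_{D,\eps}}J_\eps-J_\eps e^{-\tau B}\bigr\|_{H^1\to L_2}\le C\eps^\kappa\tau^{-1}e^\tau,\qquad\tau>0,
\end{equation}
with some $\kappa>0$ (Theorem~\ref{thA}). Here $J_\eps$ is smoothing followed by multiplication by the Bloch waves at $k_0$.

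Second, we find the lifetime of solutions. If zero is not an eigenvalue of $\mathcal A$, then
\begin{equation}\label{0.4}
\omega(\eps):=\min_{\xi}\ \max_{|k-\xi|\le\eps}E(k)\asymp\eps^\alpha
\end{equation}
with a rational $\alpha\ge2$. For each $j$, the $j$-th eigenvalue of $A_{D,\eps}$ satisfies
\[
\lambda_j(\eps)=\eps^{\alpha-2}(\mu_j+o(1)),\qquad0<\mu_j<\infty
\]
(Theorem~\ref{thB}). Although the problem is differential and the Bloch family is analytic, $\alpha$ need not be an integer. All rational values $\alpha\ge2$ occur for $d=2$.

Third, we determine when homogenization holds in the uniform operator topology. On the time scale $t=\eps^{2-\alpha}\tau$, the exponential has a compact limit in norm \emph{if and only if} the balls of radius $\eps$ on which $E=O(\eps^\alpha)$ stay within distance $O(\eps)$ of a finite set $\{k^s\}$. In that case $\alpha=2m$ is an even integer, and
\begin{equation}\label{0.5}
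\Bigl\|e^{-\tau\eps^{2-2m}A_{D,\eps}}-\sum_sJ_{s,\eps}e^{-\tau B_s}J_{s,\eps}^*\Bigr\|_{L_2\to L_2}\le C\eps^\kappa\tau^{-1}e^{-c\tau},\qquad\tau>0
\end{equation}
(Theorem~\ref{thC}). No exponent $\kappa>0$ in \eqref{0.5} works for all systems.

Three questions are left open: the best $\kappa$ for a given system, non-convex domains, and norm approximation by non-compact operators when the above condition fails.

\subsection{Threshold homogenization. Survey}
Birman and Suslina \cite{BSu} treated homogenization as an effect of the bottom of the spectrum and obtained estimates in the operator norm. Parabolic problems in $\R^d$ were studied in \cite{Su,ZhP}. Our starting point is the paper \cite{MSu} by Meshkova and Suslina, which gives an $O(\eps)$ operator estimate for the first initial boundary-value problem. There a potential of order $\eps^{-2}$ is admitted for a scalar equation, where it is removed by ground state factorization. Terms of intermediate orders, which we do not include, are also allowed in \cite{MSu}. For recent quantitative results on equations with large drift and potential, see \cite{Si}.

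Systems with a potential of order $\eps^{-2}$ were homogenized by Allaire, Capdeboscq, Piatnitski, Siess, and Vanninathan \cite{ACPSV} under structural assumptions on the minimum of $E$. The scheme of Cooper, Kamotski, and Smyshlyaev \cite{CKS} gives operator estimates for a wide class of fibered problems, including strong magnetic fields. Its homogenized limit requires a quadratic lower bound near the threshold. Shterenberg constructed a magnetic Schr\"odinger operator with a degenerate threshold \cite{Sh1} and studied its homogenization \cite{Sh2}. Constrained higher order limits are known for particular high contrast structures \cite{AS}.

For scalar symbols with a zero of a given homogeneous type, asymptotics of extreme eigenvalues of Toeplitz and convolution operators go back to \cite{KMS,Pa,Wi}. We know of no earlier result covering an arbitrary threshold of a system in a bounded domain.

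\subsection{Method}
Near $k_0$, the problem reduces to a nonnegative analytic matrix $H(k)$. After rescaling, its eigenvalues have different sizes, and its eigenvectors need not be continuous. The pointwise limit of the symbol does not account for the Dirichlet condition, because components that vanish in the limit must also be supported in $\overline\cO$.

We therefore pass to the limit in a module of polynomial vectors, rather than in the symbol. The relations between the generators of the limit module can be lifted to $\eps>0$, as for flat limits in algebraic geometry. Together with the division theorem of Ehrenpreis and Malgrange, this represents functions of bounded energy by potentials supported in $\overline\cO$. Subanalytic geometry shows that the limits do not depend on a subsequence of $\eps$.

We also borrow the form of the Fefferman--Phong uncertainty principle \cite{F}, the use of propagation of smallness in Logvinenko--Sereda inequalities \cite{Ko}, and the concentration-compactness scheme \cite{Li}. Resolvents are converted to exponentials by a contour integral, as in \cite{MSu}.

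\subsection{Plan of the paper}
\S1 contains the reduction to polynomial symbols and the results we quote. The effective operator and the main theorems appear in \S2. The theorems are proved in \S\S3--5, and \S6 contains examples. A compactness statement for polynomial symbols is proved in the Appendix (\S7).

\subsection{Notation}
We write $D=-i\nabla$, $\Omega=(0,1)^d$, $\T=\R^d/2\pi\Z^d$, $\T_\eps=\eps^{-1}\T$, and $\langle\eta\rangle=1+|\eta|$. The unitary Fourier transform is $\wh f$. For a Hermitian matrix $X$, we put $X[z]=\langle Xz,z\rangle$; its least eigenvalue is $\lambda_{\min}X$, and $\adj X$ is its adjugate. The ring of complex polynomials in $d$ variables is $\mathcal P$, and $\ord$ is the order of vanishing at zero.

For a polynomial matrix $P$, the polynomial matrix $P^*$ is its Hermitian adjoint on $\R^d$, and $\|P\|$ is the supremum of $|P|$ over the real unit ball. Convergence of polynomial matrices means convergence of coefficients with bounded degrees. Other unmarked norms are $L_2$-norms or the corresponding operator norms.

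Functions on $\cO$ are extended by zero. The resolvent and the exponential of an operator acting in a subspace of $L_2(\R^d)$ are extended by zero to the orthogonal complement. Throughout, $\eps$ is sufficiently small. Positive constants $c,C$ and exponents $L$ are independent of $\eps$ and may change from line to line.

\section{The operator and its spectral threshold}

\subsection{The operator $A_{D,\eps}$}\label{s.op}
Let $b(D)=\sum b_jD_j$ have constant matrix coefficients, with $\operatorname{rank}b(k)=n$ for real $k\ne0$. The periodic Hermitian matrix $g$ is bounded and uniformly positive. The periodic $(n\times n)$-matrices $a_j$ and $Q=Q^*$ satisfy $a_j\in L_{2\varsigma}(\Omega)$ and $Q\in L_\varsigma(\Omega)$, where $\varsigma\ge1$ and $\varsigma>d/2$. The lower order terms are then infinitesimally form bounded; see \cite[\S1.4]{MSu}. Hence the quadratic form $\fa_\eps$ of \eqref{0.1} is closed on $H^1(\R^d;\C^n)$. Its restriction to $H^1_0(\cO;\C^n)$ defines $A_{D,\eps}$.

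Let $\mathfrak V$ be the space of periodic $H^1$-functions on $\Omega$. Let $\fa(k)$ be the form on $\mathfrak V$ obtained by putting $\eps=1$ and replacing $D$ by $D+k$. It generates an operator $\mathcal A(k)\ge0$ in $L_2(\Omega;\C^n)$ with compact resolvent. The least eigenvalue $E(k)$ is continuous on $\T$, and $Z=\{k\in\T:E(k)=0\}$ is not empty.

\subsection{The Gelfand transformation}
For compactly supported $u$, put
\[
\wt u(\zeta)(y)=(2\pi)^{-d/2}\eps^d\sum_{a\in\Z^d}e^{-i\eps\zeta\cdot(y+a)}u(\eps(y+a)),\qquad\zeta\in\C^d,\quad y\in\Omega.
\]
Fix a rational $\beta\ge2$. Denote $\fe[u]=\eps^{2-\beta}\fa_\eps[u]$ and $e_u(\zeta)=\eps^{-\beta}\fa(\eps\zeta)[\wt u(\zeta)]$. By the Parseval identity,
\begin{equation}\label{parseval}
\|u\|^2=\int_{\T_\eps}\|\wt u(\zeta)\|^2d\zeta,\qquad\fe[u]=\int_{\T_\eps}e_u(\zeta)\,d\zeta.
\end{equation}
For real $\zeta$, the transformation extends to $L_2(\R^d)$.

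For a convex compact set $K$ and an entire vector-valued function $F$, put
\[
|F|_{K,L}=\sup_{\zeta\in\C^d}\langle\zeta\rangle^{-L}\exp\Bigl(-\max_{x\in K}x\cdot\operatorname{Im}\zeta\Bigr)|F(\zeta)|.
\]
By the Paley--Wiener--Schwartz theorem, one of these norms is finite exactly when $F=\wh\phi$ for a distribution $\phi$ supported in $K$. For such $\phi$ we have $|\wh\phi|_{K,L'}\le C\|\phi\|_{H^{-L}}$, where $L'=L'(L,d)$. If $u$ is supported in $K$, the sum defining $\wt u$ has $O(\eps^{-d})$ terms, and the Cauchy inequality gives $|\wt u|_{K,0}\le C\|u\|$.

\subsection{The threshold matrix}
Fix a representative $k_0\in\R^d$ of a point of $Z$. Let $N=\dim\ker\mathcal A(k_0)$; this number is bounded on $Z$. Choose an isometry $\Psi_0$ of $\C^N$ onto $\ker\mathcal A(k_0)$.

For $|k-k_0|\le2r$ with small $r$, the form $\fa(k)$ is coercive on $\mathfrak V'=\mathfrak V\cap\ker\Psi_0^*$. Let $\Psi(k)z$ be its minimizer on $\Psi_0z+\mathfrak V'$. Define the \emph{threshold matrix} $H(k)$ by $H(k)[z]=\fa(k)[\Psi(k)z]$. Then $\Psi(k):\C^N\to\mathfrak V$ and $H(k)\ge0$ are real-analytic, $\Psi(k_0)=\Psi_0$, and $H(k_0)=0$. By orthogonality,
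\begin{equation}\label{schur}
\fa(k)[\psi]\ge H(k)[z]+c\|\psi-\Psi(k)z\|^2,\qquad\psi\in\mathfrak V,\quad z=\Psi_0^*\psi.
\end{equation}
After decreasing $r$, we have
\begin{equation}\label{EH}
E(k)\le\lambda_{\min}H(k)\le2E(k).
\end{equation}
The first inequality holds because $\|\Psi(k)z\|\ge|z|$. For the second, apply \eqref{schur} to a normalized first eigenfunction; this gives $|z|^2\ge1/2$.

Fix an even integer $M\ge2\beta+2$. For $|\xi-k_0|\le r$, introduce the polynomial matrix
\[
H_{\xi,\eps}(\eta)=\eps^{-\beta}\Bigl(\sum_{|\gamma|<M}\frac{\partial^\gamma H(\xi)}{\gamma!}(\eps\eta)^\gamma+C_0|\eps\eta|^M\mathbf 1_N\Bigr).
\]
We take $C_0$ so large that this matrix is positive definite for real $\eta\ne0$. Then
\begin{equation}\label{taylor}
\begin{aligned}
|H_{\xi,\eps}(\eta)-\eps^{-\beta}H(\xi+\eps\eta)|&\le C\eps,&&|\eta|\le\eps^{-1/2},\\
|H_{\xi,\eps}(\eta)|&\le C\eps|\eta|^{2M},&&|\eta|\ge\eps^{-1/2}.
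\end{aligned}
\end{equation}

\subsection{The threshold exponent}
The word \emph{definable} refers to the structure $\R_{\rm an}$ of globally subanalytic sets. This class contains the semialgebraic functions and the restrictions of analytic functions to compact boxes. It is closed under taking infima, suprema, and limits. We use definable choice, cell decomposition, and the following two facts; see \cite{DM}.
\begin{itemize}
\item[(O1)] A definable function of $\eps>0$ either vanishes near zero or is asymptotic to $a\eps^\gamma$, with $a\ne0$ and $\gamma\in\mathbb Q$.
\item[(O2)] In a definable family of finite sets, the cardinalities are bounded.
\end{itemize}
By means of a Riesz projection, $E$ is locally the least eigenvalue of an analytic Hermitian matrix. So $E$ is definable on $\T$. Zero is an eigenvalue of $\mathcal A$ if and only if $Z$ has positive measure, that is, contains a ball. We then call the threshold \emph{flat}. Otherwise $\omega(\eps)>0$, and (O1) gives \eqref{0.4} with a rational $\alpha$. Since $H(k)=O(|k-k_0|^2)$, we have $\alpha\ge2$.

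\subsection{Amplitudes and trial functions}
Let $\mathbf 1_\eps$ be the indicator of the ball $|\eta|\le\eps^{-1/2}$, and let $\Pi_\eps=\mathbf 1_\eps(D)$. We regard $\Psi_0$ as a periodic $(n\times N)$-matrix and put
\[
J_\eps f=e^{ik_0\cdot x/\eps}\,\Psi_0^\eps\,\Pi_\eps f,\qquad f\in L_2(\R^d;\C^N).
\]
The Poisson formula shows that the function $u=e^{i\xi\cdot x/\eps}\psi^\eps w$ has the transform
\begin{equation}\label{poisson}
\wt u(\xi/\eps+\eta)(y)=\psi(y)\sum_{a\in\Z^d}e^{2\pi ia\cdot y}\,\wh w(\eta+2\pi a/\eps).
\end{equation}
So, on the cell $\eps^{-1}[-\pi,\pi]^d$, we have $\wt{J_\eps f}(k_0/\eps+\cdot)=\mathbf 1_\eps\Psi_0\wh f$. In particular, $J_\eps^*J_\eps=\Pi_\eps$. The operators $J_\eps$ attached to two distinct points of $Z$ have orthogonal ranges.

\begin{lemma}\label{ampl}
Let $u\in H^1(\R^d;\C^n)$ be supported in a convex compact set $K$. Its amplitude $v(\eta)=\Psi_0^*\wt u(\xi/\eps+\eta)$ satisfies $|v|_{K,0}\le C\|u\|$. For real $\eta$,
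\begin{align}
H_{\xi,\eps}(\eta)[v(\eta)]&\le\mathbf 1_\eps(\eta)\,e_u(\xi/\eps+\eta)+C\eps\langle\eta\rangle^{2M}\|u\|^2,\label{ampl1}\\
\mathbf 1_\eps(\eta)\|\wt u(\xi/\eps+\eta)-\Psi_0v(\eta)\|&\le C\eps\,e_u(\xi/\eps+\eta)^{1/2}+C(|\xi-k_0|+\eps^{1/2})|v(\eta)|.\label{ampl2}
\end{align}
\end{lemma}

\begin{proof}
Combine $|\wt u|_{K,0}\le C\|u\|$ with \eqref{schur} and \eqref{taylor}.
\end{proof}

In the other direction, for $w\in C_0^\infty(\cO;\C^N)$ we put
\[
I_{\xi,\eps}w=e^{i\xi\cdot x/\eps}\sum_{|\gamma|<M}\frac{\eps^{|\gamma|}}{\gamma!}(\partial^\gamma\Psi(\xi))^\eps D^\gamma w\in H^1_0(\cO;\C^n).
\]

\begin{lemma}\label{synth}
Let $u=I_{\xi,\eps}w$. On the cell $\eps^{-1}[-\pi,\pi]^d$,
\begin{align*}
\wt u(\xi/\eps+\eta)&=\mathbf 1_\eps(\eta)\Psi(\xi+\eps\eta)\wh w(\eta)+O(\eps^M\|w\|_{H^L})&&\text{in }L_2(d\eta;\mathfrak V),\\
e_u(\xi/\eps+\eta)&=H_{\xi,\eps}(\eta)[\wh w(\eta)]+O(\eps\|w\|_{H^L}^2)&&\text{in }L_1(d\eta).
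\end{align*}
If $\xi=k_0$, then $\|u-J_\eps w\|\le C\eps\|w\|_{H^L}$.
\end{lemma}

\begin{proof}
Apply \eqref{poisson}. The term $a=0$ is $\wh w$ times the Taylor polynomial of $\Psi(\xi+\eps\eta)$. For large $L$, its part with $|\eta|>\eps^{-1/2}$ and the sum of the terms with $a\ne0$ are $O(\eps^M\|w\|_{H^L})$. This proves the first relation and the last one. The second follows from the first and \eqref{taylor}.
\end{proof}

Let $\eps\to0$, possibly along a sequence, and let $\xi(\eps)\to k_0\in Z$. We call polynomial matrices $(P,T)$ a \emph{limit pair} for $\xi(\eps)$ if there are polynomial matrices $P_\eps$ with $N$ rows such that
\[
P_\eps\to P,\qquad P_\eps^*H_{\xi(\eps),\eps}P_\eps\to T.
\]
Families $\xi^1(\eps),\dots,\xi^p(\eps)$ are called \emph{separated} if $\eps^{-1}\dist_\T(\xi^s,\xi^{s'})\to\infty$ for $s\ne s'$.

\begin{corollary}\label{trial}
Let $(P^s,T^s)$ be limit pairs for separated families $\xi^s(\eps)$, and let $\phi^s$ be vectors with entries in $C_0^\infty(\cO)$. Then $u=\sum_sI_{\xi^s,\eps}P^s_\eps(D)\phi^s$ satisfies
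\[
\|u\|^2\to\sum_s\int|P^s\wh\phi^s|^2d\eta,\qquad\fe[u]\to\sum_s\int T^s[\wh\phi^s]\,d\eta.
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{synth}, the two densities \eqref{parseval} of the $s$-th term, centered at $\xi^s/\eps$, converge in $L_1$ to the stated integrands. The centers move apart, so the cross terms tend to zero by the Cauchy inequality in the fibers.
\end{proof}

\subsection{Division by a polynomial matrix}
We need the following classical results.

\begin{proposition}[\cite{H,Do}]\label{div}
Let $G$ be a polynomial matrix. Let the columns of a polynomial matrix $S$ generate the module of polynomial solutions of $G\Phi=0$.

$1^\circ$. Every holomorphic germ $\Phi$ with $G\Phi=0$ equals $S\Theta$ for a holomorphic germ $\Theta$.

$2^\circ$. Let $K$ be convex and compact. Let $W$ be entire, $|W|_{K,L}<\infty$, and suppose that the equation $G\Phi=W$ has a holomorphic solution near each point. Then it has an entire solution with $|\Phi|_{K,L'}\le C|W|_{K,L}$, where $L'$ and $C$ depend only on $G,K,L$.

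$3^\circ$. Every point of $\C^d$ has a compact neighborhood with the following property. On the Banach spaces of vector-valued functions continuous on this neighborhood and holomorphic inside, $G$ has closed range and $\ker G=\operatorname{Ran}S$.
\end{proposition}

For $1^\circ$, see \cite[\S7.6]{H}. Statement $2^\circ$ follows from Cartan's Theorem~B and \cite[Theorem~7.6.11]{H}, applied with the weights $2\max_Kx\cdot\operatorname{Im}\zeta+L\log(1+|\zeta|^2)$. Statement $3^\circ$ is the theorem on privileged neighborhoods \cite[\S7]{Do}, applied to a free resolution beginning with $G,S$.

We also use Jacobi's formula. Let $X$ be a polynomial $(N\times N)$-matrix, Hermitian on $\R^d$. At the points where $X>0$,
\begin{equation}\label{jacobi}
X[z]=\sum_{j=1}^N\frac{|\ell_jz|^2}{d_j}.
\end{equation}
Here $d_j$ is the product of the leading principal minors of orders $j-1$ and $j$. The $i$-th entry of the row $\ell_j$ is the minor with rows $1,\dots,j$ and columns $1,\dots,j-1,i$. Thus $\ell_j$ and $d_j$ are polynomial.

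\section{The effective operator. Main results}

\subsection{The effective operator}\label{s.eff}
Fix $k_0\in Z$ and an integer $m\ge1$, and take $\beta=2m$. For $\sigma\in\Z$, put
\[
\cS_\sigma=\bigl\{p\in\mathcal P^N:\ |p(k)|^2+|k|^{-2m}H(k_0+k)[p(k)]=O(|k|^{2\sigma})\text{ as }k\to0\bigr\}.
\]
These linear spaces decrease, $\cS_{-m}=\mathcal P^N$, and $k_j\cS_\sigma\subset\cS_{\sigma+1}$.

\begin{lemma}\label{fg}
The graded $\mathcal P$-module $\bigoplus_\sigma\cS_\sigma/\cS_{\sigma+1}$ is finitely generated.
\end{lemma}

\begin{proof}
The spaces $\cS_\sigma$ do not change if $H(k_0+\cdot)$ is replaced by $X=H_{k_0,1}$. Write \eqref{jacobi} for $X$. Let $d_j^0$ be the lowest homogeneous part of $d_j$, and let $2s_j$ be its degree. Then $p\in\cS_\sigma$ if and only if
\[
\ord p\ge\sigma,\qquad\ord\ell_jp\ge\sigma+m+s_j,\quad j=1,\dots,N.
\]
Necessity follows from $|\ell_jp|^2\le d_jX[p]$. Conversely, these conditions give $X[p]=O(|k|^{2\sigma+2m})$ along almost every line through zero. This suffices, since $X[p]$ is a polynomial.

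Introduce the $(2N\times N)$-matrix
\[
\Lambda_\eps(\eta)=\operatorname{col}\{\mathbf 1_N,\ \eps^{-m-s_1}\ell_1(\eps\eta),\dots,\eps^{-m-s_N}\ell_N(\eps\eta)\}.
\]
We have shown that $p\in\cS_\sigma$ exactly when $\eps^{-\sigma}\Lambda_\eps(\eta)p(\eps\eta)$ is a polynomial in $(\eps,\eta)$. Its value at $\eps=0$ vanishes exactly when $p\in\cS_{\sigma+1}$. Taking this value embeds our module in $\mathcal P^{2N}$ with a shifted grading. It remains to apply the Hilbert basis theorem.
\end{proof}

Choose $p_i\in\cS_{\sigma_i}$, $i=1,\dots,q$, whose classes generate this module. Define two polynomial matrices $P$ and $T$ as follows:
\begin{itemize}
\item the $i$-th column of $P$ is the homogeneous part of $p_i$ of degree $\sigma_i$ (it may be zero);
\item $T_{ij}$ is the Taylor term of $p_i(k)^*H(k_0+k)p_j(k)$ of degree $\sigma_i+\sigma_j+2m$.
\end{itemize}
For $\phi\in C_0^\infty(\R^d;\C^q)$, put $\ft[\phi]=\int T[\wh\phi]\,d\eta\ge0$. The \emph{effective form} is
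\begin{equation}\label{effform}
\mathfrak b[v]=\inf\Bigl\{\liminf_{\nu\to\infty}\ft[\phi_\nu]:\ \phi_\nu\in C_0^\infty(\cO;\C^q),\ P(D)\phi_\nu\to v\text{ in }L_2\Bigr\}.
\end{equation}
It is the lower semicontinuous envelope of a nonnegative quadratic form, so it is a closed quadratic form. Let $B=B(k_0,m)$ be the corresponding selfadjoint operator in the closure of $\operatorname{Dom}\mathfrak b$ in $L_2(\cO;\C^N)$. Formally, $v=e^{-\tau B}f$ solves the system
\[
v=P(D)\phi,\qquad P(D)^*P(D)\,\partial_\tau\phi=-T(D)\phi,
\]
with Dirichlet conditions on the potential $\phi$.

\subsection{Main results}

\begin{theorem}\label{thA}
Let $\cO$ be a bounded convex domain, $k_0\in Z$, and $m\ge1$. Let $B=B(k_0,m)$. There are $\kappa>0$ and $C$ such that, for small $\eps$ and all $\tau>0$,
\begin{equation}\label{estA}
\bigl\|e^{-\tau\eps^{2-2m}A_{D,\eps}}J_\eps-J_\eps e^{-\tau B}\bigr\|_{H^1(\R^d)\to L_2(\R^d)}\le C\eps^\kappa\tau^{-1}e^\tau.
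\end{equation}
\end{theorem}

It follows that the difference in \eqref{estA} tends to zero strongly on $L_2$, and that $B$ does not depend on the choice of generators. Taking adjoints, we obtain a statement for \emph{arbitrary} initial data in \eqref{0.2}:
\[
\|J_\eps^*u_\eps(\cdot,\eps^{2-2m}\tau)-e^{-\tau B}J_\eps^*\varphi\|_{H^{-1}(\R^d)}\le C\eps^\kappa\tau^{-1}e^\tau\|\varphi\|.
\]

Let $\lambda_1(\eps)\le\lambda_2(\eps)\le\dots$ be the eigenvalues of $A_{D,\eps}$, repeated according to multiplicity.

\begin{theorem}\label{thB}
Let $\cO$ be a bounded convex domain, and let $j\ge1$. If the threshold is flat, then $\lambda_j(\eps)=O(\eps^L)$ for every $L$. Otherwise the limit
\[
\mu_j=\lim_{\eps\to0}\eps^{2-\alpha}\lambda_j(\eps)
\]
exists, and $0<\mu_j<\infty$. Here $\alpha$ is the rational number defined by \eqref{0.4}.
\end{theorem}

For a non-flat threshold, put $U_\eps(\tau)=e^{-\tau\eps^{2-\alpha}A_{D,\eps}}$ and
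\[
Y(\eps,\rho)=\{\xi\in\T:\ E(k)\le\rho\eps^\alpha\text{ whenever }|k-\xi|\le\eps\}.
\]

\begin{condition}\label{cond}
There is a finite set $Z_*=\{k^1,\dots,k^p\}\subset Z$ such that, for every $\rho>0$,
\[
R(\rho):=\sup\{\eps^{-1}\dist(\xi,Z_*):\ 0<\eps\le1,\ \xi\in Y(\eps,\rho)\}<\infty.
\]
\end{condition}

\begin{theorem}\label{thC}
Let $\cO$ be a bounded convex domain, and let the threshold be non-flat. The following are equivalent.

$1^\circ$. Condition~\ref{cond} holds.

$2^\circ$. For some $\tau>0$, there are a compact operator $X$ in some Hilbert space and uniformly bounded operators $\mathcal J_\eps$ such that $\|U_\eps(\tau)-\mathcal J_\eps X\mathcal J_\eps^*\|\to0$.

$3^\circ$. $\mu_j\to\infty$ as $j\to\infty$.

If they hold, then $\alpha=2m$ is an even integer. The operators $B_s=B(k^s,m)$ have compact resolvents, and the $\mu_j$ are the eigenvalues of $\bigoplus_sB_s$. Let $J_{s,\eps}$ be the operator $J_\eps$ for $k^s$. Then, with some $\kappa,c>0$,
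\begin{equation}\label{estC}
\Bigl\|U_\eps(\tau)-\sum_{s=1}^pJ_{s,\eps}e^{-\tau B_s}J_{s,\eps}^*\Bigr\|_{L_2(\R^d)\to L_2(\R^d)}\le C\eps^\kappa\tau^{-1}e^{-c\tau},\qquad\tau>0.
\end{equation}
\end{theorem}

\section{Approximation of the operator exponential}

In this section $\beta=2m$, $K=\overline\cO$, and $H_\eps=H_{k_0,\eps}$.

\subsection{Potentials for functions of bounded energy}
Let $P_\eps(\eta)$ be the matrix with columns $\eps^{-\sigma_i}p_i(\eps\eta)$. Put $G_\eps=\Lambda_\eps P_\eps$ and $T_\eps=P_\eps^*H_\eps P_\eps$. These three matrices are polynomials in $(\eps,\eta)$; for $T_\eps$ this follows from the Cauchy inequality. At $\eps=0$ we have $P_0=P$ and $T_0=T$. Denote $G=G_0$. The first $N$ rows of $G$ form $P$. By \eqref{jacobi},
\begin{equation}\label{GT}
|\Lambda_\eps z|^2\le C\langle\eta\rangle^L(|z|^2+H_\eps[z]),\qquad T[\Phi]=\sum_{j=1}^N\frac{|(G\Phi)_{N+j}|^2}{d_j^0}\quad\text{a.e. on }\R^d.
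\end{equation}

\begin{lemma}\label{pot}
Let $A=m+1+\max_js_j$. If $v$ is entire and $|\Lambda_\eps v|_{K,L}\le1$, then
\[
v=P_\eps\Phi+\eps^AF,\qquad|\Phi|_{K,L'}+|F|_{K,L'}\le C,
\]
where $L'$ and $C$ do not depend on $v$ or $\eps$.
\end{lemma}

\begin{proof}
Let $p\in\cS_\sigma$. Subtracting a combination of the $p_i$ with homogeneous coefficients of degrees $\sigma-\sigma_i$, we get an element of $\cS_{\sigma+1}$. After $A+m$ such steps,
\[
\eps^{-\sigma}p(\eps\eta)=P_\eps c_\eps+\eps^{A+m}r_\eps,
\]
where $c_\eps$ and $r_\eps$ are polynomials in $(\eps,\eta)$.

We apply this twice. First, the constant vectors lie in $\cS_{-m}$. Second, let $S$ correspond to $G$ as in Proposition~\ref{div}. We may take its columns homogeneous, so that the entries $S_i$ of a column have degrees $\sigma-\sigma_i$ for some $\sigma$. The relation $GS=0$ then means that $\sum S_ip_i\in\cS_{\sigma+1}$. Hence
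\begin{equation}\label{lift}
\eps^m\mathbf 1_N=P_\eps C_\eps+\eps^{A+m}R_\eps,\qquad P_\eps S=\eps P_\eps C'_\eps+\eps^{A+m}R'_\eps,
\end{equation}
where all matrices are polynomial in $(\eps,\eta)$.

In the rest of the proof, $O(\eps^a)$ denotes an entire function whose norm $|\cdot|_{K,L'}$ is at most $C\eps^a$ for some fixed $L'$. We show, for $j=m,m-1,\dots,0$, that
\begin{equation}\label{ind}
v=\eps^{-j}P_\eps\Phi_j+O(\eps^A),\qquad\Phi_j=O(1).
\end{equation}
For $j=m$, take $\Phi_m=C_\eps v$. Suppose \eqref{ind} holds with $j\ge1$. Applying $\Lambda_\eps$, we get $G_\eps\Phi_j=O(\eps^j)$. So $G\Phi_j=O(\eps)$. By Proposition~\ref{div}($2^\circ$), $G\Phi_j=\eps G\Phi'$ with $\Phi'=O(1)$. By $1^\circ$, and by $2^\circ$ applied to $S$, we have $\Phi_j-\eps\Phi'=S\Theta$ with $\Theta=O(1)$. Now \eqref{lift} gives \eqref{ind} for $j-1$, with $\Phi_{j-1}=\Phi'+C'_\eps\Theta$.
\end{proof}

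\subsection{Comparison of the forms}
We abbreviate $P(D)\phi$ to $P\phi$.

\begin{lemma}\label{comp}
There is $\theta\in(0,1/2]$ such that the following holds with $\delta=\eps^\theta$.

$1^\circ$. If $u\in H^1_0(\cO)$ and $\fe[u]+\|u\|^2\le1$, there is $\phi'\in C_0^\infty(\cO)$ such that
\[
\ft[\phi']\le\fe[u]+C\delta,\qquad\|P\phi'\|^2\le\|u\|^2+C\delta,\qquad\|P\phi'-J_\eps^*u\|_{H^{-1}}\le C\delta.
\]

$2^\circ$. If $\phi\in C_0^\infty(\cO)$ and $\ft[\phi]+\|P\phi\|^2\le1$, there are $\phi'\in C_0^\infty(\cO)$ and $u'\in H^1_0(\cO)$ such that
\begin{gather*}
\max\{\ft[\phi'],\fe[u']\}\le\ft[\phi]+C\delta,\qquad\|P\phi'\|\le\|P\phi\|,\\
\|P\phi'-P\phi\|_{H^{-1}}+\|u'-J_\eps P\phi'\|\le C\delta.
\end{gather*}
\end{lemma}

\begin{proof}
We first describe a regularization. It involves only operators with constant coefficients, so we may use coordinates centered at a point of $\cO$. Fix $\chi\in C_0^\infty(\cO)$ with $\chi\ge0$ and $\int\chi=1$. For a distribution $\psi$ with $|\wh\psi|_{K,L}\le C$, put
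\[
\psi_\delta=\delta^{-d}\chi(\cdot/\delta)*\psi,\qquad\psi^\delta_i(x)=(1+\delta)^{-\sigma_i}\psi_{\delta,i}((1+\delta)x).
\]
By convexity, $\psi^\delta\in C_0^\infty(\cO)$. We have $\wh\psi_\delta=\varrho\wh\psi$, where $|\varrho|\le1$, $|1-\varrho|\le C\delta|\eta|$, and $\varrho$ is a Schwartz function of $\delta\eta$. Each Sobolev norm of $\psi_\delta$ and $\psi^\delta$ is therefore bounded by a power of $\delta^{-1}$. By homogeneity of $P$ and $T$,
\begin{equation}\label{dil}
P\psi^\delta=(P\psi_\delta)((1+\delta)\,\cdot),\qquad\ft[\psi^\delta]=(1+\delta)^{2m-d}\ft[\psi_\delta].
\end{equation}
For $w$ supported in a fixed ball, both mollification and dilation by $1+\delta$ change $w$ by at most $C\delta\|w\|$ in $H^{-1}$. Neither increases $\|w\|$. Finitely many errors of the form $C\eps\delta^{-L}$ appear below. We choose $\theta$ so small that all of them are $O(\delta)$.

$1^\circ$. Let $v$ be the amplitude of $u$ at $k_0$; then $\wh{J_\eps^*u}=\mathbf 1_\eps v$. By \eqref{ampl1} and \eqref{GT}, $\Lambda_\eps v$ is the Fourier transform of a distribution supported in $K$ and bounded in some $H^{-L}$. Lemma~\ref{pot} gives $v=P_\eps\wh\psi+\eps^AF$, where $|\wh\psi|_{K,L}+|F|_{K,L}\le C$.

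Define $w$ by $\wh w=\varrho v$. By Lemma~\ref{ampl} and \eqref{parseval},
\[
\int H_\eps[\wh w]\le\fe[u]+C\eps\delta^{-L},\quad\|w\|^2\le\|u\|^2+C\eps\delta^{-L},\quad\|w-J_\eps^*u\|_{H^{-1}}\le C\delta+C\eps\delta^{-L}.
\]
On the other hand, $\wh w=P_\eps\wh\psi_\delta+\eps^A\varrho F$. The coefficients of $P_\eps-P$ and $T_\eps-T$ are $O(\eps)$, those of $H_\eps$ are $O(\eps^{-2m})$, and $A\ge m+1$. Hence
\[
\|w-P\psi_\delta\|+\Bigl|\int H_\eps[\wh w]-\ft[\psi_\delta]\Bigr|\le C\eps\delta^{-L}.
\]
By \eqref{dil}, $\phi'=\psi^\delta$ has the required properties.

$2^\circ$. By \eqref{GT}, $G(D)\phi$ is bounded in some $H^{-L}$. Proposition~\ref{div}($2^\circ$) gives $\psi$ with $G\wh\psi=G\wh\phi$ and $|\wh\psi|_{K,L}\le C$. Then $P\psi=P\phi$ and $T[\wh\psi]=T[\wh\phi]$. Put $\phi'=\psi^\delta$ and $u'=I_{k_0,\eps}P_\eps(D)\phi'$. The assertions follow from \eqref{dil} and Lemma~\ref{synth}.
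\end{proof}

\subsection{Proof of Theorem~\ref{thA}}
Let $\|f\|_{H^1}=1$ and $\lambda\ge1$. The functions
\[
u_\lambda=(\eps^{2-2m}A_{D,\eps}+\lambda)^{-1}J_\eps f,\qquad v_\lambda=(B+\lambda)^{-1}f
\]
minimize, respectively, the functionals
\[
\mathcal F_\eps(u)=\fe[u]+\lambda\|u\|^2-2\operatorname{Re}(f,J_\eps^*u),\qquad\mathcal F(v)=\mathfrak b[v]+\lambda\|v\|^2-2\operatorname{Re}(f,v).
\]
We have $\fe[u_\lambda]+\lambda\|u_\lambda\|^2\le\lambda^{-1}$. Apply Lemma~\ref{comp}($1^\circ$) to $\lambda^{1/2}u_\lambda$, and use $\mathfrak b[P\phi']\le\ft[\phi']$. This gives
\begin{equation}\label{mins}
\min\mathcal F\le\min\mathcal F_\eps+C\delta,
\end{equation}
with $C$ independent of $\lambda$.

Next, by \eqref{effform}, there is $\phi\in C_0^\infty(\cO)$ with
\[
\ft[\phi]+\lambda\|P\phi\|^2-2\operatorname{Re}(f,P\phi)\le\min\{0,\ \min\mathcal F+\delta\}.
\]
Then $\ft[\phi]+\lambda\|P\phi\|^2\le4/\lambda$. Apply Lemma~\ref{comp}($2^\circ$) to $\lambda^{1/2}\phi/2$ and scale back. Since $\|f-\Pi_\eps f\|\le\eps^{1/2}\le\delta$, we obtain $\phi'$ and $u'$ with
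\[
\max\{\mathcal F(P\phi'),\mathcal F_\eps(u')\}\le\min\mathcal F+C\delta,\qquad\|u'-J_\eps P\phi'\|\le C\delta.
\]
Each functional exceeds its minimum by at least the squared $L_2$-distance to the minimizer. With \eqref{mins}, this yields $\|P\phi'-v_\lambda\|^2+\|u'-u_\lambda\|^2\le C\delta$. Therefore
\[
\|u_\lambda-J_\eps v_\lambda\|\le C\delta^{1/2},\qquad\lambda\ge1.
\]

The function $\lambda\mapsto u_\lambda-J_\eps v_\lambda$ is holomorphic and uniformly bounded for $|\arg(\lambda-1)|\le5\pi/6$. Apply the two-constants theorem in the upper and lower halves of this sector. It gives the bound $C\delta^{1/10}$ on the contour $\arg(\lambda-1)=\pm2\pi/3$. Multiplying by $(2\pi i)^{-1}e^{\lambda\tau}$ and integrating over the contour, we arrive at \eqref{estA} with $\kappa=\theta/10$. \qed

\section{Asymptotics of the eigenvalues}

\subsection{The upper estimate}

\begin{lemma}\label{upper}
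Suppose that, along a sequence $\eps\to0$, we have $E(k)\le\rho\eps^\beta$ for $|k-\xi(\eps)|\le\eps$. Then a subsequence has a limit pair $(P,T)$ such that $P$ is a column, $\|P\|=1$, and $\|T\|\le C(1+\rho)$. The constant $C$ and the degrees are bounded in terms of $\beta$ and $\mathcal A$ only.
\end{lemma}

\begin{proof}
We may assume $\xi(\eps)\to k_0\in Z$. Put $X=\mathbf 1_N+H_{\xi,\eps}$. By \eqref{EH} and \eqref{taylor}, $\lambda_{\min}X\le2\rho+2$ on the unit ball. Since $\det X=|\adj X|\,\lambda_{\min}X$, every unit vector $z$ satisfies there
\[
X[(\adj X)z]=\det X\cdot(\adj X)[z]\le(2\rho+2)|\adj X|^2.
\]
Let $P_\eps$ be the column of $\adj X$ of largest norm, normalized by $\|P_\eps\|=1$. Then $\|P_\eps^*H_{\xi,\eps}P_\eps\|\le N(2\rho+2)$. The degrees are bounded, so a subsequence converges.
\end{proof}

Fix a $j$-dimensional space $\mathcal L\subset C_0^\infty(\cO)$. By compactness, the pairs from Lemma~\ref{upper} satisfy
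\begin{equation}\label{ray}
\int T[\wh\phi]\le C_{\mathcal L}(1+\rho)\int|P\wh\phi|^2,\qquad\phi\in\mathcal L.
\end{equation}
So Corollary~\ref{trial} and the variational principle give $\lambda_j(\eps)=O(\eps^{\beta-2})$ whenever $\omega(\eps)=O(\eps^\beta)$. This settles the flat case of Theorem~\ref{thB}. \emph{In the rest of \S\S4--5, the threshold is non-flat and $\beta=\alpha$.}

\subsection{An uncertainty principle}

\begin{lemma}\label{up}
There are $c_0,\vartheta\in(0,1)$ such that, for all $\rho>0$ and $u\in H^1_0(\cO)$,
\begin{equation}\label{upest}
\int_{\{\zeta\in\T_\eps:\ \dist(\eps\zeta,\,Y(c_0\eps,\rho))>\eps\}}\|\wt u(\zeta)\|^2d\zeta\le C\bigl(\rho^{-1}\fe[u]\bigr)^\vartheta\|u\|^{2-2\vartheta}.
\end{equation}
\end{lemma}

\begin{proof}
We claim that there is $c_0$ with the following property. For every $h\ge0$, each ball of radius $\eps\le1$ contains a closed ball of radius $c_0\eps$ on which either $E\le h$ throughout or $E>h$ throughout.

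Suppose not. By rescaling and definable choice, we get a definable family of subsets $X_c$, $0<c<1$, of the unit ball such that neither $X_c$ nor its complement in the ball contains a ball of radius $c$. Take a cell decomposition compatible with $\{(\eta,c):\eta\in X_c\}$. Over an open cell inside the unit ball, it has a cell of the form $\{0<c<c(\eta)\}$ with a continuous $c(\eta)>0$. So a fixed ball lies in $X_c$, or in its complement, for all small $c$. This contradiction proves the claim.

Let $\zeta$ belong to the domain of integration, and take $h=\rho(c_0\eps)^\alpha$. The first alternative is excluded for the ball centered at $\eps\zeta$. Hence $e_u\ge c\rho\|\wt u\|^2$ on a real ball of radius $c_0$ within distance $1$ of $\zeta$. Propagation of smallness from a real ball (the two-constants theorem), applied to the entire function $\wt u$, gives
\[
\|\wt u(\zeta)\|^2\le C\Bigl(\rho^{-1}\int_{|\eta|\le1}e_u(\zeta+\eta)\,d\eta\Bigr)^\vartheta\ \sup_{z\in\C^d,\,|z|\le3}\|\wt u(\zeta+z)\|^{2-2\vartheta}.
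\]
For $\sigma\in\R^d$, the function $\wt u(\cdot+i\sigma)$ is the transform of $e^{\sigma\cdot x}u$. By \eqref{parseval} and the mean value inequality, the integral over $\T_\eps$ of $\sup_{|z|\le3}\|\wt u(\zeta+z)\|^2$ is at most $C\|u\|^2$. It remains to integrate in $\zeta$ and use the H\"older inequality.
\end{proof}

By \eqref{0.4}, the set $Y(c_0\eps,\rho)$ is empty for a small fixed $\rho$. So $\|u\|^2\le C\fe[u]$. We have proved that the numbers $\mu_j(\eps;\cO):=\eps^{2-\alpha}\lambda_j(\eps)$ stay between two positive constants. This part of the argument applies to every bounded domain.

\subsection{Profiles}
The next statement is proved in the Appendix.

\begin{proposition}\label{cpt}
Let $H_\nu$ be a sequence of polynomial $(N\times N)$-matrices of bounded degree, nonnegative on $\R^d$. After passing to a subsequence, there are polynomial matrices $P_\nu\to P$ with $P_\nu^*H_\nu P_\nu\to T$ which have the following property.

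Let $K$ be convex and compact. Let the entire functions $v_\nu$ depend linearly on $\mathbf c\in\C^j$ and satisfy
\[
|v_\nu|_{K,0}^2+\int\langle\eta\rangle^{-L}H_\nu[v_\nu]\,d\eta\le C|\mathbf c|^2.
\]
Then there is a distribution $\phi$, supported in $K$ and linear in $\mathbf c$, such that along a further subsequence $v_\nu\to P\wh\phi$ locally uniformly and $H_\nu[v_\nu]\to T[\wh\phi]$ almost everywhere.
\end{proposition}

Let $\xi(\eps)\to k_0\in Z$ along a sequence. Let $u_\eps=u_\eps(\mathbf c)$ be supported in $K$ and linear in $\mathbf c\in\C^j$, with $\fe[u_\eps]+\|u_\eps\|^2\le C|\mathbf c|^2$. Apply Proposition~\ref{cpt} to the amplitudes from Lemma~\ref{ampl}. Along a subsequence, we obtain a limit pair $(P,T)$ and a distribution $\phi(\mathbf c)$ such that
\begin{equation}\label{prof}
\|\wt u_\eps(\xi/\eps+\cdot)\|^2\to|P\wh\phi|^2\ \text{ in }L_{1,\rm loc},\qquad\liminf e_{u_\eps}(\xi/\eps+\cdot)\ge T[\wh\phi]\ \text{ a.e.}
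\end{equation}
By the Fatou lemma, the quadratic forms $\mathcal N(\mathbf c)=\int|P\wh\phi|^2$ and $\mathcal E(\mathbf c)=\int T[\wh\phi]$ are finite. We call $(\mathcal N,\mathcal E)$ a \emph{profile} of $u_\eps$ at $\xi(\eps)$. The point of the next lemma is that profiles found along one sequence give trial functions for \emph{all} small $\eps$.

\begin{lemma}\label{transfer}
Let $(\mathcal N^s,\mathcal E^s)$ be profiles of functions supported in $K$, taken along one sequence at separated families $\xi^s(\eps)\to k^s$. Suppose that $\sum_s(\mu\mathcal N^s-\mathcal E^s)$ is positive definite on $\C^j$. If a bounded domain $\cO'$ contains a translate of $K$, then
\[
\limsup_{\eps\to0}\mu_j(\eps;\cO')\le\mu.
\]
\end{lemma}

\begin{proof}
Translate and mollify the distributions $\phi^s(\mathbf c)$. By dominated convergence, we can make them elements of $C_0^\infty(\cO')$ and keep the sum positive definite. For every $\eps>0$, consider the infimum of
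\[
\sum_s\Bigl(|\xi^s-k^s|+\|\Xi^s-P^s\|+\|(\Xi^s)^*H_{\xi^s,\eps}\Xi^s-T^s\|\Bigr)+\sum_{s\ne s'}\frac{\eps}{\dist_\T(\xi^s,\xi^{s'})}
\]
over points $\xi^s$ near $k^s$ and polynomial matrices $\Xi^s$ of degree at most a fixed large number. Since $\alpha$ is rational, this infimum is a definable function of $\eps$. It tends to zero along a sequence. By (O1), it tends to zero as $\eps\to0$.

Thus the $(P^s,T^s)$ are limit pairs for separated families defined for all small $\eps$. By Corollary~\ref{trial}, the form $\mu\|u\|^2-\fe[u]$ is positive definite on a $j$-dimensional subspace of $H^1_0(\cO')$ for all small $\eps$.
\end{proof}

\subsection{Proof of Theorem~\ref{thB}}
Let $\underline\mu$ and $\overline\mu$ be the lower and upper limits of $\mu_j(\eps;\cO)$. They are positive and finite. Suppose that $\underline\mu<\overline\mu$. Choose $t>1$ and $\mu,\mu'$ with $\underline\mu<\mu<\mu'<t^{-\alpha}\overline\mu$. By scaling, $\mu_j(t\eps;t\cO)=t^{-\alpha}\mu_j(\eps;\cO)$. Hence
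\begin{equation}\label{contra}
\limsup_{\eps\to0}\mu_j(\eps;t\cO)>\mu'.
\end{equation}
Let $K$ be the closed $\delta$-neighborhood of $\cO$, with $\delta$ so small that $t\cO$ contains a translate of $K$. We work along a sequence on which $\mu_j(\eps;\cO)\to\underline\mu$, passing to subsequences when needed.

\emph{Step 1: frequency windows.} Fix $\chi\in C_0^\infty(\{|x|<\delta\})$ with $\|\chi\|=1$. Let $\varrho_\eps$ be the periodization of $\wh\chi$ on $\T_\eps$, normalized in $L_2(\T_\eps)$. Writing $|\cdot|$ for the distance on $\T_\eps$, we have
\[
\varrho_\eps\to\wh\chi\ \text{ locally uniformly},\qquad\int_{\T_\eps}|\eta|^2|\varrho_\eps(\eta)|^2d\eta\le C_1.
\]
Let $u\in H^1_0(\cO)$ and $\zeta\in\T_\eps$. By the Poisson formula, $\varrho_\eps(\cdot-\zeta)\wt u$ is the transform of a linear combination of the shifts $u(\cdot-\eps a)$ with $|\eps a|<\delta$. This combination is supported in $K$. Fix $h>0$ such that $\gamma:=\mu-\underline\mu-C_1h>0$.

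\emph{Step 2: active frequencies.} Call $\zeta\in\T_\eps$ \emph{active} if there is $w\in H^1(\R^d)$, supported in $K$, with
\[
\|w\|=1,\qquad\fe[w]+h\int_{\T_\eps}|\eta-\zeta|^2\|\wt w(\eta)\|^2d\eta\le\mu.
\]
For a sequence of active points, the densities $\|\wt w(\zeta+\cdot)\|^2$ are tight. So the points $\eps\zeta$ accumulate only on $Z$. By \eqref{prof}, a profile of $w$ at $\eps\zeta$ has $\mathcal N=1$ and $\mathcal E\le\mu$.

Suppose there were $j$ sequences of active points with mutual distances tending to infinity. Let $w^1,\dots,w^j$ be the corresponding functions. Lemma~\ref{transfer}, applied to $c_sw^s$ and $\mu'$, would contradict \eqref{contra}. So we can select such sequences one at a time until the process stops. We obtain $\zeta^1,\dots,\zeta^p$, $0\le p<j$, with diverging mutual distances, such that all active points lie within a fixed distance $R_0$ of them.

\emph{Step 3: conclusion.} Let $u=u_\eps(\mathbf c)$ be the combination of the first $j$ orthonormal eigenfunctions with coefficients $\mathbf c$. Put $F=\mu\|\wt u\|^2-e_u$. Then
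\[
\int_{\T_\eps}\int_{\T_\eps}|\varrho_\eps(\eta-\zeta)|^2F(\eta)\,d\eta\,d\zeta=\mu\|u\|^2-\fe[u]\ge(\mu-\underline\mu-o(1))|\mathbf c|^2.
\]
If $\zeta$ is not active, Step 1 shows that the inner integral is at most
\[
h\int_{\T_\eps}|\eta-\zeta|^2|\varrho_\eps(\eta-\zeta)|^2\|\wt u(\eta)\|^2d\eta.
\]
Any set of such $\zeta$ therefore contributes at most $C_1h|\mathbf c|^2$. So, for fixed $R\ge R_0$,
\[
\sum_{s=1}^p\int_{\T_\eps}\Theta_{R,\eps}(\eta)F(\zeta^s+\eta)\,d\eta\ge(\gamma-o(1))|\mathbf c|^2,\qquad\Theta_{R,\eps}(\eta)=\int_{|\zeta|\le R}|\varrho_\eps(\eta-\zeta)|^2d\zeta.
\]
The weights converge locally uniformly as $\eps\to0$, and $\Theta_{R,\eps}(\eta)\le C_1(|\eta|-R)^{-2}$ for $|\eta|>R$. Their limits increase to $1$ as $R\to\infty$.

Take profiles of $u$ at $\eps\zeta^s$. Let $\eps\to0$, using \eqref{prof} and the Fatou lemma, and then let $R\to\infty$. We get $\sum_s(\mu\mathcal N^s-\mathcal E^s)\ge\gamma|\mathbf c|^2$. For $p=0$ this is absurd. For $p\ge1$, Lemma~\ref{transfer} contradicts \eqref{contra}. Hence $\underline\mu=\overline\mu$. \qed

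\section{Approximation in the operator norm}

This section proves Theorem~\ref{thC}.

\subsection{Necessity of Condition~\ref{cond}}
The $j$-th singular value of $U_\eps(\tau)$ tends to $e^{-\tau\mu_j}$. That of $\mathcal J_\eps X\mathcal J_\eps^*$ is at most a constant times the $j$-th singular value of $X$. So $2^\circ$ implies $3^\circ$.

Now suppose that Condition~\ref{cond} fails. We shall find $\rho$ such that $Y(\eps,\rho)$ contains any prescribed number of separated families. Lemma~\ref{upper}, estimate \eqref{ray} for one fixed $\phi$, and Corollary~\ref{trial} then give $\sup_j\mu_j<\infty$. Thus $3^\circ$ implies $1^\circ$.

Put $Z_\rho=\{k:\liminf_{\eps\to0}\dist(k,Y(\eps,\rho))=0\}\subset Z$. By (O1), the lower limit here is a limit. If some $Z_\rho$ is infinite, we take families converging to distinct points of $Z_\rho$.

Otherwise, the sets $Z_\rho$ are finite and increase with $\rho$. By (O2), their union $Z_*$ is finite. For this $Z_*$ and some large $\rho$ we have $R(\rho)=\infty$. Let $\xi(\eps)$ be a point of $Y(\eps,\rho)$ farthest from $Z_*$. The function $\dist(\xi(\eps),Z_*)$ is definable, tends to zero, and is not $O(\eps)$. So it is asymptotic to $a\eps^\gamma$ with $0<\gamma<1$. The points $\xi(t\eps)$, $1\le t\le2$, belong to $Y(\eps,2^\alpha\rho)$. Distinct values of $t$ give separated families, because their distances to $Z_*$ differ by an amount of order $\eps^\gamma$.

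\subsection{The exponent is even}
Assume Condition~\ref{cond}. Fix $\rho$ so large that $Y(\eps,\rho)\ne\varnothing$. Along a sequence, $Y(\eps,\rho)$ contains points $k_0+\eps\eta_\eps$, where $k_0\in Z_*$ and $\eta_\eps\to\eta_0$. Along this sequence,
\begin{equation}\label{ball}
E(k_0+\eps\eta)\le\rho\eps^\alpha,\qquad|\eta-\eta_0|\le1/2.
\end{equation}
By \eqref{EH}, $E\asymp\det H/\operatorname{tr}\adj H$ near $k_0$ wherever $\det H\ne0$. The numerator and denominator are analytic, nonnegative, and not identically zero. So both vanish at $k_0$ to even order. Hence there is an integer $m$ such that $E(k_0+\eps\eta)\asymp\eps^{2m}$, locally uniformly for $\eta$ in an open dense cone. By \eqref{ball}, $2m\ge\alpha$. The cone contains a closed unit ball, so $\omega(\eps)=O(\eps^{2m})$ and $\alpha\ge2m$.

\subsection{Proof of estimate \eqref{estC}}
We keep Condition~\ref{cond}. For $1\le R\le\eps^{-1/2}$, let $\pi_R$ be the Fourier projection onto $|\eta|\le R$. Consider the orthogonal projection $\mathcal Q_R=\sum_sJ_{s,\eps}\pi_RJ_{s,\eps}^*$.

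By (O1), $R(\rho)\le C\rho^L$ for $\rho\ge1$. Outside the balls $|\zeta-k^s/\eps|\le R$, we apply \eqref{upest} with $\rho$ a small positive power of $R$. Inside them, we apply \eqref{ampl2}. With some $\vartheta_1>0$, this gives
\[
\|(I-\mathcal Q_R)u\|^2\le CR^{-2\vartheta_1}(\fe[u]+\|u\|^2),\qquad u\in H^1_0(\cO).
\]
By the spectral theorem and Theorem~\ref{thB},
\begin{equation}\label{tail}
\|(I-\mathcal Q_R)U_\eps(\tau)\|\le CR^{-\vartheta_1}(1+\tau^{-1}),\qquad\|U_\eps(\tau)\|\le e^{-\mu_1\tau/2}.
\end{equation}
Apply these operators to $J_{s,\eps}f$ and let $\eps\to0$. Theorem~\ref{thA} yields
\begin{equation}\label{tailB}
\|(I-\pi_R)e^{-\tau B_s}\|\le CR^{-\vartheta_1}(1+\tau^{-1}),\qquad\|e^{-\tau B_s}\|\le e^{-\mu_1\tau/2},\qquad R\ge1.
\end{equation}
The range of $e^{-\tau B_s}$ lies in $L_2(\cO)$, on which $\pi_R$ is compact. So $e^{-\tau B_s}$ is compact.

The difference in \eqref{estC} equals
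\[
U_\eps(I-\mathcal Q_R)+\sum_s(U_\eps J_{s,\eps}-J_{s,\eps}e^{-\tau B_s})\pi_RJ_{s,\eps}^*-\sum_sJ_{s,\eps}e^{-\tau B_s}(I-\pi_R)J_{s,\eps}^*.
\]
Let $\kappa_0\le1$ be an exponent in \eqref{estA} valid for all $k^s$. By \eqref{estA}, \eqref{tail}, and \eqref{tailB}, the norm of this operator is at most $C(R^{-\vartheta_1}+R\eps^{\kappa_0})(1+\tau^{-1})e^\tau$. Take $R=\eps^{-\kappa_0/2}$. The norm is also at most $2e^{-\mu_1\tau/2}$. A geometric mean of the two bounds, with a small weight on the first, gives \eqref{estC}. In particular, $1^\circ$ implies $2^\circ$.

Finally, the nonzero eigenvalues of the sum in \eqref{estC} are those of $\bigoplus_s\Pi_\eps e^{-\tau B_s}\Pi_\eps$. This operator converges in norm to $\bigoplus_se^{-\tau B_s}$, which identifies the $\mu_j$. \qed

\section*{Applications}

\section{Examples of thresholds and effective operators}

\subsection{A simple eigenvalue}
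Let $N=1$, and let $H$ vanish at $k_0$ to order exactly $2m$. Then $\cS_\sigma=\{p:\ord p\ge\sigma\}$, $P=1$, and $T$ is the lowest Taylor term of $H$. So $B$ is the Friedrichs extension of $T(D)$ from $C_0^\infty(\cO)$. For $m=1$ and positive definite $T$, this is the homogenized operator of \cite{ACPSV}. Neither restriction is needed here. In particular, Theorems~\ref{thA}--\ref{thC} cover the magnetic operators
\[
(D-\eps^{-1}\mathbf A^\eps)^*g^\eps(D-\eps^{-1}\mathbf A^\eps)+\eps^{-2}\mathcal V^\eps
\]
with bounded real periodic potentials of any size, whatever the structure of the threshold.

\subsection{Systems with a prescribed threshold}
Let $l\ge1$, and let $V(k)=\sum_{|\gamma|<l}V_\gamma k^\gamma$ be a polynomial matrix with $N$ columns and $V(0)=0$. Take unknowns $u=(u_\gamma)_{|\gamma|<l}$ with $u_\gamma\in\C^N$, and put $u_\gamma=0$ for $|\gamma|=l$. The form
\[
\sum_{|\gamma|<l}\sum_{j=1}^d\|D_ju_\gamma-u_{\gamma+e_j}\|^2+\Bigl\|\sum_{|\gamma|<l}V_\gamma u_\gamma\Bigr\|^2
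\]
defines an operator $\mathcal A$ of our class, with principal part $-\Delta$. Its symbol is positive definite for $k\ne0$.

Substitute $u_\gamma=k^\gamma z+y_\gamma$ for $|\gamma|<l$, with $y_0=0$. For small $k$, the symbol becomes comparable to $|y|^2+|V(k)z|^2+|k|^{2l}|z|^2$. Thus $Z=\{0\}$ and, in the sense of forms,
\begin{equation}\label{real}
H(k)\asymp V(k)^*V(k)+|k|^{2l}\mathbf 1_N.
\end{equation}
The spaces $\cS_\sigma$ can be computed from the right-hand side. Below, $d=2$.

\begin{proposition}\label{allrat}
Every rational $\alpha\ge2$ is the threshold exponent of a system \eqref{0.1} in the plane.
\end{proposition}

\begin{proof}
The choice $V=0$ gives $\alpha=2l$. Let $2m-2<\alpha<2m$, where $m\ge2$. Write $\alpha=2ml/(a+l)$ with positive integers $a,l$. Then $l>(m-1)a$. Take
\[
V(k)=k_2^{m-2}\begin{pmatrix}k_1^a&k_2\\k_2&0\end{pmatrix},\qquad\text{so that}\qquad E(k)\asymp\frac{k_2^{2m}}{k_1^{2a}+k_2^2}+|k|^{2l}.
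\]
Put $s=\eps^{m/(a+l)}$. Then $s\ge s^a\ge\eps$ and $s^{2l}=\eps^{2m}s^{-2a}=\eps^\alpha$. On the ball of radius $\eps$ centered at $(s,0)$, we have $E\le C\eps^\alpha$.

Conversely, consider any ball of radius $\eps$, with center $\xi$. If $|\xi|\ge s$, then $E(\xi)\ge c\eps^\alpha$. If $|\xi|<s$, the ball contains a point $(\xi_1,k_2)$ with $|k_2|\ge\eps$. There $E\ge c\eps^{2m}/(s^{2a}+\eps^2)\ge c\eps^\alpha$.
\end{proof}

For example, $m=l=2$ and $a=1$ give $\alpha=8/3$. So $\lambda_j(\eps)\sim\mu_j\eps^{2/3}$ in every bounded convex domain.

\begin{remark}
Take the direct sum of the system with $V=0$, $l=2$ and a system from Proposition~\ref{allrat} with exponent $\alpha'\in(2,4)$. The sum satisfies Condition~\ref{cond} with $\alpha=4$. The second summand contributes nothing to the limit. However, its exponential has norm at least $c$ at $\tau=\eps^{4-\alpha'}$. So \eqref{estC} forces $\kappa\le4-\alpha'$, which can be arbitrarily small.
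\end{remark}

\subsection{Constraints, loss of ellipticity, and nonlocality}
In these three examples $m=2$.

Let $V=(k_1,k_2)$ and $l=2$. Then $E\asymp|k|^4$, and \eqref{estC} holds. The generators are $e_1,e_2$ with $\sigma=-1$, and $(k_2,-k_1)^t$ with $\sigma=1$. Hence $P\phi=(D_2\phi_3,-D_1\phi_3)^t$. The effective evolution takes place on divergence-free fields.

Let $N=1$, $V=k_1k_2$, and $l=3$. For $\xi$ near zero, the maximum of $E$ over $|k-\xi|\le\eps$ is at least $c\eps^2(|\xi|+\eps)^2$. So $\alpha=4$ and \eqref{estC} holds, although the effective operator $cD_1^2D_2^2$ is not elliptic.

Let $V=(k_1,-k_2^2)$ and $l=3$. The generators are $e_1$ with $\sigma=-1$, and $e_2$ with $\sigma=0$. So $P\phi=(0,\phi_2)^t$. By \eqref{real}, $T[z]=c(\eta)|\eta_1z_1-\eta_2^2z_2|^2$ with $c(\eta)\asymp1$. Since $T_{11}$ is a quadratic form, $c$ is constant. For $\cO=(0,1)^2$, minimization over $\phi_1$ gives
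\[
\mathfrak b[(0,v)^t]=c\int_0^1\Bigl|\frac{d^2}{dx_2^2}\int_0^1v(x_1,x_2)\,dx_1\Bigr|^2dx_2,\qquad v\in C_0^\infty(\cO).
\]
In the whole plane the same minimization gives zero. This nonlocal energy is created entirely by the boundary condition.

\section*{Appendix}

\section{Compactness for polynomial symbols}

We prove Proposition~\ref{cpt}, passing to subsequences without changing notation.

\subsection{The limit module}
Apply \eqref{jacobi} to $\mathbf 1_N+H_\nu$. Multiply the rows $\ell_{j,\nu}$ and the denominators $d_{j,\nu}$ by constants so that \eqref{jacobi} is preserved and $\|d_{j,\nu}\|=1$. We may assume $d_{j,\nu}\to d_j\not\equiv0$. Put
\[
\Lambda_\nu=\operatorname{col}\{\mathbf 1_N,\ell_{1,\nu},\dots,\ell_{N,\nu}\},\qquad\mathcal M_\nu=\Lambda_\nu\mathcal P^N\subset\mathcal P^{2N}.
\]
The degrees of $\Lambda_\nu$ are bounded, but the coefficients need not be.

Let $\mathcal M_\nu^a$ be the space of elements of $\mathcal M_\nu$ of degree at most $a$. Using an extra variable $\eta_0$, regard them as homogeneous vectors of degree $a$. Then $\bigoplus_a\mathcal M_\nu^a$ is a graded submodule of $\C[\eta_0,\eta]^{2N}$. By a diagonal argument, we may assume that for each $a$ the spaces $\mathcal M_\nu^a$ eventually have constant dimension and converge to a space $\mathcal M^a$.

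The sum $\bigoplus_a\mathcal M^a$ is again a graded submodule. Choose finitely many homogeneous generators of it as the columns of a matrix $G$. Approximate each of them by elements of $\mathcal M_\nu^a$ of the same degree. This gives matrices $G_\nu\to G$.

In each fixed degree $a$, the linear map defined by $G$ is onto $\mathcal M^a$. The map defined by $G_\nu$ takes values in $\mathcal M_\nu^a$, which has the same dimension. Rank is lower semicontinuous. So for large $\nu$ the latter map is onto, and its kernel converges to that of the former.

Let the columns of $S$ be homogeneous generators of $\ker G$. Apply the last observation in the degrees of these columns, and in one degree exceeding all $\deg\Lambda_\nu$. Then set $\eta_0=1$. For large $\nu$, we obtain
\begin{equation}\label{flat}
G_\nu\mathcal P^q=\mathcal M_\nu,\qquad G_\nu S_\nu=0,\qquad G_\nu\to G,\qquad S_\nu\to S,
\end{equation}
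where $q$ is the number of columns of $G$. Every polynomial relation between these columns can be homogenized. So the columns of $S$ still generate $\ker G$.

Let $P_\nu$ and $P$ consist of the first $N$ rows of $G_\nu$ and $G$. Then $G_\nu=\Lambda_\nu P_\nu$. Off the zeros of $d_1\cdots d_N$,
\begin{equation}\label{limT}
(\mathbf 1_N+H_\nu)[P_\nu z]=\sum_j\frac{|(G_\nu z)_{N+j}|^2}{d_{j,\nu}}\ \to\ \sum_j\frac{|(Gz)_{N+j}|^2}{d_j}.
\end{equation}
Polynomials of bounded degree that converge on an open set converge coefficientwise. Hence $P_\nu^*H_\nu P_\nu\to T$ for a polynomial matrix $T$, and the right-hand side of \eqref{limT} equals $|Pz|^2+T[z]$.

\subsection{Limits of entire functions}
It suffices to construct $\phi$ for basis vectors $\mathbf c$ so that
\begin{equation}\label{goal}
W_\nu:=\Lambda_\nu v_\nu\to G\wh\phi\quad\text{locally uniformly}.
\end{equation}
Indeed, \eqref{goal} extends to all $\mathbf c$ by linearity. It implies both assertions of the proposition, by \eqref{jacobi} and \eqref{limT}.

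On $\R^d$ we have $|W_\nu|^2\le C\langle\eta\rangle^L(|v_\nu|^2+H_\nu[v_\nu])$. So the $W_\nu$ are Fourier transforms of distributions supported in $K$ and bounded in a negative Sobolev space. Thus $|W_\nu|_{K,L}\le C$. We may assume that $W_\nu\to W$ locally uniformly, with $|W|_{K,L}\le C$. By Proposition~\ref{div}($2^\circ$), it remains to solve $G\Phi=W$ near an arbitrary point.

Take a neighborhood of this point from Proposition~\ref{div}($3^\circ$), and let $\|\cdot\|_\infty$ be the norm in the corresponding Banach spaces. By the open mapping theorem, every $\Phi$ can be written as
\[
\Phi=\Phi'+S\Theta,\qquad\|\Phi'\|_\infty\le C\|G\Phi\|_\infty,\qquad\|\Theta\|_\infty\le C\|\Phi\|_\infty.
\]
By \eqref{flat}, the equation $G_\nu\Phi=W_\nu$ has solutions. Choose a solution $\Phi_\nu$ whose norm exceeds the infimum by at most $1$, and decompose it as above. Then
\[
\Phi_\nu-S_\nu\Theta_\nu=\Phi'_\nu+(S-S_\nu)\Theta_\nu
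\]
is another solution. Therefore
\[
\|\Phi_\nu\|_\infty-1\le C\|G\Phi_\nu\|_\infty+o(1)\|\Phi_\nu\|_\infty\le C\|W_\nu\|_\infty+o(1)\|\Phi_\nu\|_\infty.
\]
So the $\Phi_\nu$ are bounded. By Montel's theorem, a subsequence converges inside the neighborhood to a solution of $G\Phi=W$. \qed

\end{document}
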